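# Four-Coloring Planar Networks in Near-Diameter Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a deterministic CONGEST algorithm that colors any planar network of diameter $D$ with four colors in $\tilde O(D)$ rounds. If the network is triangle-free, it can be colored with three colors in the same time. Both problems are known to need $\Omega(D)$ rounds in the worst case, so these bounds are optimal up to polylogarithmic factors. To our knowledge, no bound polynomial in $D$ and $\log n$ was known for either problem.

The algorithms repeatedly shrink the graph by a constant factor. The usual coloring reductions add edges and identify vertices, and the resulting graphs need not be easy to simulate on the network. Our main technical contribution is to show that linearly many constant-size reductions can always be chosen so that the graph remains a minor of one fixed planar graph of diameter $O(D)$. As a by-product, triangle-free planar graphs can be 3-colored in NC with near-linear work.

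## 1 Introduction

Coloring planar graphs is one of the oldest problems in graph theory. Every planar graph has a proper coloring with four colors [2, 22], and three colors suffice if the graph has no triangle [16]. Sequential algorithms can now find both kinds of colorings in linear time [9, 18]. This paper asks how quickly a planar network can find them for itself.

**Model.** We use the CONGEST model. The network is a connected simple graph with $n$ nodes and diameter $D$, and the nodes have distinct $O(\log n)$-bit IDs. In each synchronous round, every edge carries $O(\log n)$ bits in each direction. At the start, a node knows only its neighbors, and no embedding is given. At the end, it must output its color. The notation $\tilde O$ hides $\mathrm{poly}(\log n)$ factors.

**State of the art on distributed coloring of planar graphs.** Most previous work concerns the LOCAL model, where messages are unbounded. Goldberg, Plotkin, and Shannon [15] achieved seven colors in $O(\log n)$ rounds. Aboulker, Bonamy, Bousquet, and Esperet [1] achieved six colors in $O(\log^3 n)$ rounds, and Chechik and Mukhtar [8] did so in $O(\log n)$ rounds. Postle [20] then achieved five colors in $O(\log n)$ rounds, and three colors when the girth is at least five.

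This progress cannot reach the two classical theorems. Four-coloring planar graphs takes $\Omega(n)$ rounds [1, 8], and so does three-coloring triangle-free planar graphs [1]. Inoue, Kawarabayashi, Miyashita, Mohar, Thomassen, and Thorup [17] raise the question of parallelizing their near-linear four-coloring algorithm, and cite the first of these lower bounds as an obstacle.

**Beyond locality.** The lower bounds use graphs of diameter $\Theta(n)$. They rule out $o(D)$ rounds, but leave open whether the problems are hard on networks of small diameter. Ghaffari and Haeupler [11, 12] showed that planar embedding and minimum spanning tree can be solved on planar networks in $\tilde O(D)$ CONGEST rounds, and this has become the standard target for global problems on such networks. For the two coloring problems, collecting the whole graph at one node takes $O(n)$ rounds. Dynamic programming over a tree decomposition of width $O(D)$ uses tables of size exponential in $D$. We know of no earlier algorithm with $\mathrm{poly}(D,\log n)$ rounds.

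**Our contributions.** We determine the worst-case complexity of both problems in terms of $D$, up to polylogarithmic factors.

**Theorem 1.** *There are deterministic CONGEST algorithms that run in $\tilde O(D)$ rounds and compute*

- *a proper 4-coloring of any planar network, and*
- *a proper 3-coloring of any triangle-free planar network.*

The algorithms communicate only by contracting edges and aggregating values. This also gives the following, which to our knowledge is the first NC algorithm for Grötzsch's theorem.

**Corollary 2.** *A triangle-free planar graph can be 3-colored deterministically on a PRAM in $\mathrm{poly}(\log n)$ time with $\tilde O(n)$ work.*

The hidden constants are very large. One of them comes from a well-quasi-ordering argument, and we give no explicit value for it. The four-coloring result uses the computer-assisted structure theorem of [17].

**Other related work.** The closest works are [17] and [20]. Each finds linearly many small reducible pieces and recurses on a smaller graph, and we use both structure theorems. The idea of letting one Kempe change serve many configurations at once is also from [17]. The algorithm of [17] is sequential and retriangulates the graph as it recurses. The algorithm of [20] only deletes vertices, which does not suffice for our two problems.

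## 2 An Overview of Our Approach

**One host for all levels.** (Section 4) The recursion has $O(\log n)$ levels. If each level were simulated on the previous one with constant overhead, the total overhead would be polynomial. Ghaffari and Zuzic [14] call this effect a simulation cascade. To avoid it, we add virtual nodes only once, obtaining a triangulation $T$ that the network can simulate. Every later graph will be a minor of $T$. The task is then to find enough reductions that respect this restriction.

**Small separators.** (Section 5) Two tools serve both problems.

- *Nested cycles.* A long chain of nested short cycles cannot be colored one layer at a time. We replace stretches of the chain by smaller minors that allow the same boundary colorings. This is protrusion replacement [5], with minors as representatives as in [10].
- *High degrees.* Simultaneous reductions can conflict if they add edges between high-degree vertices. We show that if many vertices have two high-degree neighbors, then the first tool already applies in many places. Otherwise, such edges can be avoided.

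**Triangulations.** (Section 6) Instead of deleting a reducible configuration and retriangulating, we contract one carefully chosen edge at it. Small regions inside short cycles are handled by Birkhoff's analysis [4]. Each such region either behaves like a reducible configuration or can be contracted to a single vertex.

**Triangle-free graphs.** (Section 7) If there are few edge-disjoint 4-cycles, Postle's theorem gives many deletable pieces. Otherwise we use the classical operation of identifying opposite corners of a 4-face. The host may support only one of the two identifications. If that one would create a triangle, we obtain a short separating cycle, which is equally useful.

**The algorithm.** (Section 8) We find all reductions, select many non-touching ones, apply them, and recurse. Afterwards we restore the coloring. Kempe chains may be long, but each becomes a single node under contraction.

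## 3 Preliminaries

**Graphs.** Graphs are simple unless stated otherwise, and colorings are proper. For a vertex set $X$, let $N(X)$ be the set of its neighbors outside $X$, and let $N[X]=X\cup N(X)$. Two sets are *non-touching* if they are disjoint and no edge joins them.

**Plane graphs.** A *triangulation* is a planar graph with $\nu\ge4$ vertices and $3\nu-6$ edges. It is 3-connected. The neighbors of a vertex $z$ induce an outerplanar graph, whose unique Hamiltonian cycle is the rotation at $z$. Hence the graph induced on $N[z]$ determines the faces at $z$.

The *interior* of a cycle in a plane graph is the set of vertices in the open disk that it bounds. Two cycles are *non-crossing* if their open disks are nested or disjoint. This holds whenever each lies in one closed side of the other. In particular, it holds if their intersection is empty, one vertex, or one edge with its ends.

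**Kempe changes.** Given a 4-coloring, split the colors into two pairs. A *chain* is a component of the subgraph induced by the colors of one pair. A *Kempe change* chooses a pairing and swaps the two colors on any set of its chains.

### 3.1 The Minor-Aggregation model

In the Minor-Aggregation model [24], both nodes and edges compute. A round has three steps.

1. Each edge decides whether to be contracted for this round.
2. The nodes of each resulting supernode learn an aggregate of their values.
3. Each edge between two supernodes learns both aggregates and offers a value to each side. Each supernode learns an aggregate of the values offered to it.

All values have $\tilde O(1)$ bits. Our aggregates are sums, minima, and unions truncated to a constant number of items. Contracting all edges gives a global aggregate.

**Theorem 3** (Ghaffari and Zuzic [14]). *On a planar network of diameter $D$, a deterministic $\tau$-round Minor-Aggregation algorithm can be simulated deterministically in $\tau\cdot\tilde O(D)$ CONGEST rounds.*

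### 3.2 Results from graph theory

A cycle in a triangulation is *obstructing* if it has length at most 4 and a vertex on each side, or length 5 and at least two vertices on each side.

We need the following properties of the *induced D-reducible configurations* of [17, 18]. Such a configuration is a connected vertex set $Z$ with a prescribed pattern of incident faces. These faces form an open disk, bounded by a closed walk through $N(Z)$ called the *ring*. The ring may repeat vertices. Each 4-coloring $\psi$ of the ring, viewed as an abstract cycle, has a nonnegative integer *level*. If the level is zero, then $\psi$ extends to $Z$. Otherwise, in every 4-colored plane graph in which this cycle bounds a face and is colored by $\psi$, some Kempe change lowers the level.

**Theorem 4** (Inoue et al. [17]; see also [18, Theorem 3]). *There is a finite set $\mathcal D$ of D-reducible configurations such that every large triangulation on $\nu$ vertices contains $\Omega(\nu)$ disjoint induced configurations from $\mathcal D$, or $\Omega(\nu)$ pairwise non-crossing obstructing cycles.*

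**Theorem 5** (Postle [20, Theorem 2.7]). *There is a constant $c_0$ such that every $\nu$-vertex planar graph of girth at least five contains at least $\nu/(2c_0)$ disjoint connected sets $X$ with the following properties. The set $X$ has at most $c_0$ vertices, each of degree at most $c_0$. Every assignment of colors from $\{1,2,3\}$ to $N(X)$ extends to $X$ so that all edges meeting $X$ are properly colored.*

**Theorem 6** (Grötzsch; Aksenov, Borodin, and Glebov; see [6, Theorems 5 and 6]). *A triangle-free plane graph is 3-colorable. Moreover, any 3-coloring of a facial cycle of length at most 5, or of two non-adjacent vertices, extends to the whole graph.*

The last result is the labeled graph minor theorem, with a private label for each vertex of $S$.

**Theorem 7** (Robertson and Seymour [23]). *Let $F_1,F_2,\dots$ be finite graphs whose vertex sets contain a fixed set $S$. Then for some $i<j$ there are disjoint connected sets $B_y\subseteq V(F_j)$, one for each $y\in V(F_i)$, such that $s\in B_s$ for all $s\in S$, and an edge of $F_j$ joins $B_y$ to $B_{y'}$ whenever $yy'\in E(F_i)$.*

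## 4 Layouts and Local Reductions

In this section, we construct the host triangulation and define the reductions that can be carried out inside it.

### 4.1 The host triangulation

The construction is a variant of the face-disjoint graph of Ghaffari and Parter [13].

**Lemma 8.** *Suppose the network is planar and $n\ge3$. In $\tilde O(D)$ deterministic rounds, it can set up a triangulation $T$ with $O(n)$ vertices that contains the network as a subgraph. Each deterministic Minor-Aggregation round on $T$ can then be simulated in $\tilde O(D)$ deterministic rounds.*

*Proof.* Compute a planar embedding with the deterministic $\tilde O(D)$-round algorithm of [11]. Consider a face with boundary walk $v_1\dots v_m$, where $m\ge3$. Draw two nested cycles $c_1\dots c_m$ and $d_1\dots d_m$ inside it, and add the edges $c_jv_j$, $c_jv_{j+1}$, and $c_jd_j$. Doing this in every face gives a planar graph $\hat T$ with $O(n)$ vertices and diameter at most $D+4$.

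Node $v_j$ simulates $c_j$ and $d_j$, and names them after the directed edge $v_jv_{j+1}$. Each directed edge of the network then carries three new edges, namely $c_jv_{j+1}$, $c_jc_{j+1}$, and $d_jd_{j+1}$. So a CONGEST round on $\hat T$ costs $O(1)$ rounds.

Contracting each cycle $d_1\dots d_m$ gives a simple plane graph $T$ in which every face is a triangle. Apply Theorem 3 to $\hat T$, keeping these cycles contracted in every round. ∎

### 4.2 Layouts

**Definition 9.** A *layout* of a graph $G$ is a partition of $V(T)$ into connected parts $P_v$, one for each $v\in V(G)$, together with one *marked* edge of $T$ between $P_u$ and $P_v$ for each $uv\in E(G)$. The *contact graph* $\Gamma$ has vertex set $V(G)$, and joins distinct $u,v$ whenever any edge of $T$ joins $P_u$ to $P_v$.

Thus $G\subseteq\Gamma$, and both graphs are planar. A layout is stored by letting each node of $T$ know the smallest ID in its part, and each edge know whether it is marked. After contracting the parts, the vertices of $G$ act as nodes of the Minor-Aggregation model, with no overhead.

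Fix the number of colors $k\in\{3,4\}$. A graph $G$ with a layout is *admissible* if $k=3$ and $G$ is triangle-free, or if $k=4$ and $|E(G)|=3|V(G)|-6$.

### 4.3 Reductions

We first isolate what the algorithm needs from a reducible configuration.

**Definition 10.** A connected vertex set $Z$ in a triangulation $G$ is *reducible* if the 4-colorings of $G[N(Z)]$ can be given nonnegative integer *ranks* such that:

1. Every coloring of rank zero extends to $G[N[Z]]$.
2. Whenever $N(Z)\subseteq U\subseteq V(G)\setminus Z$ and a 4-coloring of $G[U]$ has positive rank on $N(Z)$, some Kempe change in $G[U]$ lowers that rank.

The same ranks must work in every triangulation in which the closed neighborhood of $Z$ induces the same graph.

Reducibility therefore depends only on the pair $(G[N[Z]],Z)$. For pairs of bounded size, the reducible ones and their ranks form a constant-size table, which is built into the algorithm.

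A *patch* is a connected set $X\subseteq V(G)$. It is a *$\kappa$-patch* if $|N[X]|\le\kappa$. When discussing a patch, we write $S=N(X)$ and $F=G[N[X]]$.

**Definition 11.** A *replacement* for a patch $X$ is a graph $F'$ with $S\subseteq V(F')$, together with disjoint nonempty sets $B_y\subseteq N[X]$ for $y\in V(F')$, such that:

- **(R1)** $F'[S]=F[S]$ and $|V(F')|<|V(F)|$.
- **(R2)** Each $B_y$ is connected in $\Gamma$, and $s\in B_s$ for all $s\in S$. For every edge $yy'$ of $F'$, an edge of $F$ joins $B_y$ to $B_{y'}$.
- **(R3)** If $k=3$, then $F'$ is triangle-free. If $k=4$, then $|E(F')|-3|V(F')|=|E(F)|-3|V(F)|$.

A *reduction* is a replacement of one of two kinds.

- **Direct:** every $k$-coloring of $F'$ agrees on $S$ with some $k$-coloring of $F$.
- **Kempe:** $k=4$, and $F'$ arises from $F$ by contracting one edge $zw$ into $w$, where $z$ lies in a reducible set $Z\subseteq X$. Here $B_w=\{z,w\}$, and $B_y=\{y\}$ otherwise.

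For $k=3$, the choice $F'=F[S]$ is always a replacement, which we call *deleting* $X$.

The next three sections prove our main structural result.

**Theorem 12.** *There are constants $\kappa$, $\nu_0$, and $\delta>0$ such that every admissible graph on $\nu>\nu_0$ vertices has at least $\delta\nu$ distinct $\kappa$-patches that have a reduction.*

## 5 Reductions from Small Separators

In this section, we develop the tools that are common to both values of $k$.

**Notation.** In Sections 5–7, $G$ is admissible, and $\nu=|V(G)|$ exceeds a suitable constant. We say that $G$ has *many reductions* if $\Omega(\nu)$ distinct $O(1)$-patches have a reduction. Among $\Omega(\nu)$ disjoint vertex sets, at least half have size $O(1)$, so we may always discard the larger ones.

**Lemma 13.** *There is a constant $M$ such that every patch $X$ with $|N(X)|\le10$ and $|X|>M$ has a direct reduction.*

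*Proof.* Name the vertices of $S$ by $1,\dots,|S|$. The *type* of the patch consists of the graph $F[S]$, the set of $k$-colorings of $F[S]$ that extend to $F$, and, if $k=4$, the number $|E(F)|-3|V(F)|$. When $k=4$, at least $(3\nu-6)-3(\nu-|X|)=3|X|-6$ edges meet $X$, so this number lies between $-36$ and $0$. Hence there are finitely many types.

Suppose the lemma fails. Then there is an infinite sequence of patches without a direct reduction, all of one type, whose graphs $F_1,F_2,\dots$ have strictly increasing numbers of vertices. Take $i<j$ and the sets $B_y$ from Theorem 7. With these sets, $F_i$ satisfies (R2) for the $j$-th patch. It satisfies (R1) and (R3) because it is smaller, has the same type, and is triangle-free when $k=3$. Equality of types also makes the replacement direct, a contradiction. ∎

Put $L=16M+1$. A vertex set $I$ is *bulky* if $|I|\ge L$ and $|N(I)|\le10$. It need not be connected.

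**Lemma 14.** *If $G$ has $\Omega(\nu)$ disjoint bulky sets, then it has many reductions.*

*Proof.* Let $I$ be a bulky set of size $O(1)$. Each component $X$ of $G[I]$ is an $O(1)$-patch with $N(X)\subseteq N(I)$. It suffices to show that one of them has a reduction.

If some component has at most two neighbors, then $k=3$, since triangulations are 3-connected. Deleting this component is a direct reduction by Theorem 6.

Otherwise, let $r$ be the number of components. Contracting them and keeping their edges to $N(I)$ gives a bipartite planar graph. Thus $3r\le2(r+10)-4$, so $r\le16$. Some component has more than $M$ vertices, and Lemma 13 applies. ∎

**Lemma 15.** *Let $\mathcal C$ be a family of $m$ distinct, pairwise non-crossing cycles of length at most 5 in a plane graph. Then there are $\Omega(m)$ disjoint bulky sets, or $\Omega(m)$ cycles of $\mathcal C$ that bound disjoint open disks.*

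*Proof.* Order the disks by inclusion to obtain a rooted forest. Let $\lambda$ be its number of leaves, and put $t=(L+10)^5$. If $\lambda\ge m/(8t)$, the leaves give the second outcome.

Otherwise, at least $m-2\lambda$ nodes have exactly one child, and they form at most $2\lambda$ descending paths. From these paths we can cut at least
$$\frac{m-2\lambda}{t}-2\lambda\ge \frac m{2t}$$
disjoint runs of $t$ consecutive nodes. For a run with outermost cycle $C_1$ and innermost cycle $C_t$, let $I$ be the set of vertices strictly inside $C_1$ and strictly outside $C_t$. Different runs give disjoint sets, and $N(I)\subseteq V(C_1)\cup V(C_t)$.

All $t$ cycles of the run lie on $I\cup V(C_1)\cup V(C_t)$. A graph on $v$ vertices has at most $v^5$ cycles of length at most 5. Hence $(|I|+10)^5\ge t$, and $I$ is bulky. ∎

The next lemma controls high degrees. Let $J$ be a plane graph on $V(G)$ that contains $G$, and let $\Delta$ be a threshold. A vertex is *high* if its degree in $J$ exceeds $\Delta$, and *low* otherwise. Write $H$ for the set of high vertices, so that $|H|\le6\nu/\Delta$. Write $W$ for the set of low vertices with at least two high neighbors in $J$.

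**Lemma 16.** *For every constant $\gamma>0$ and every sufficiently large constant $\Delta$, if $|W|\ge\gamma\nu$, then $G$ has many reductions.*

*Proof.* Assign each $w\in W$ to a pair of its high neighbors. The pairs that are used form a planar graph on $H$, so there are at most $3|H|$ of them.

For each pair $\{u,v\}$, list its assigned vertices in their cyclic order around $u$. Cut the list into blocks of $2L+2$ consecutive vertices, discarding any remainder. A block $w_1,\dots,w_{2L+2}$ gives the cycle $u\,w_1\,v\,w_{L+2}$, which has at least $L$ vertices on each side.

Cycles from the same pair are non-crossing because the blocks are disjoint intervals. Cycles from different pairs share at most one vertex. The number of cycles is at least $|W|/(2L+2)-3|H|$, which is $\Omega(\nu)$ for large $\Delta$.

The interior of each cycle is bulky in $J$. So either outcome of Lemma 15 gives $\Omega(\nu)$ disjoint sets that are bulky in $J$, and hence in $G$. Apply Lemma 14. ∎

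## 6 Reductions in Triangulations

This section proves Theorem 12 for $k=4$. We first identify two sources of reducible sets.

**Lemma 17.** *The vertex set $Z$ of an induced D-reducible configuration is reducible.*

*Proof.* Define the rank of a coloring to be its level on the ring $r_1\dots r_m$. This depends only on the faces at $Z$, which are determined by $G[N[Z]]$. The first condition of Definition 10 is immediate.

For the second, note that the ring bounds a face of $G[U]$ but may repeat vertices. Draw a cycle $r'_1\dots r'_m$ in this face, and give $r'_j$ the color of $r_j$. Join $r_j$ to $r'_j$ by three paths of length two whose middle vertices have the other three colors. For every pairing, $r'_j$ lies in the chain of $r_j$, and no two old chains merge. A Kempe change that lowers the level on the new facial cycle therefore restricts to one that lowers the rank in $G[U]$. ∎

The following is Birkhoff's argument for short cycles [4] (see also [22]), arranged to give the dichotomy that we need.

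**Lemma 18.** *Let $C$ be a cycle of length at most 5 in a triangulation, with nonempty interior $Z$ and no chord inside. Then $Z$ is connected and $N(Z)=V(C)$. Moreover, either $Z$ is reducible, or $|C|=5$ and every coloring of $C$ that uses three colors extends to $Z$.*

*Proof.* As there is no inner chord, each vertex of $C$ has a nonempty path of neighbors in $Z$. The paths of consecutive vertices meet, and every component of $G[Z]$ has a neighbor on $C$. This gives the first claim.

Let $K$ be the subgraph in the closed disk of $C$, and let $\Sigma$ be the set of colorings of $C$ that extend to $K$. We may add non-crossing chords or a vertex outside $K$, or identify two non-adjacent vertices of $C$. The result is planar and loopless, so the Four Color Theorem gives a member of $\Sigma$ that respects the addition or identification.

In any graph $G[U]$ from Definition 10, the cycle $C$ bounds a face. Two disjoint chains therefore cannot join interleaved pairs of its vertices. This is all that we use about the outside, so the ranks below work in every triangulation with the same $G[N[Z]]$.

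**Length 3.** All colorings of $C$ are equal up to renaming colors, so all lie in $\Sigma$.

**Length 4.** Up to renaming, a coloring $\varphi$ of $v_1v_2v_3v_4$ is described by two bits, recording whether $\varphi(v_1)=\varphi(v_3)$ and whether $\varphi(v_2)=\varphi(v_4)$. Regard the four classes as the corners of a square. Identifications and chords show that $\Sigma$ meets every side of the square. So both neighbors of a class outside $\Sigma$ lie in $\Sigma$.

Pair the colors so that $v_1,v_3$ use one pair and $v_2,v_4$ use the other. At least one of these two vertex pairs lies in different chains. Swapping one of those chains flips exactly one bit. Thus we can give rank zero to $\Sigma$ and rank one to all other colorings.

**Length 5.** Use $\mathbb Z_2^2$ as the set of colors, and give the edge $e_i=v_iv_{i+1}$ the value $\varphi(v_i)+\varphi(v_{i+1})$. The five values are nonzero and sum to zero. Hence one value occurs three times and the other two occur once. If the latter occur on $e_i$ and $e_j$, the *class* of $\varphi$ is the unordered pair $ij$. It determines $\varphi$ up to renaming. Call the class *short* if $i,j$ are consecutive modulo 5, and *long* otherwise. The short classes are exactly the colorings that use three colors.

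The *neighbors of $ij$ at $j$* are the two classes $i'j$ in which $i'$ is next to $i$ in the cyclic order on $\mathbb Z_5\setminus\{j\}$. We claim that some Kempe change moves any coloring of class $ij$ to one of these two neighbors.

Let $p$ be the value of $e_j$, and pair each color $x$ with $x+p$. The other four edges cut $C$ into four arcs that alternate between the two color pairs. Some two opposite arcs lie in different chains, and $e_i$ borders one of them. Swapping the chain of that arc adds $p$ to the values of $e_i$ and of the other edge $e_{i'}$ that borders it. This exchanges those two values and gives class $i'j$, as claimed.

Give the classes in $\Sigma$ rank zero. Inductively, give an unranked class rank $r+1$ if both its neighbors at one of its two indices have rank at most $r$. Let $\mathcal U$ be the set of classes that never get a rank. If $\mathcal U$ is empty, then $Z$ is reducible, so assume it is not. Each member of $\mathcal U$ has a neighbor in $\mathcal U$ at each of its indices. Also, $\Sigma$ meets each of the following sets, so none of them is contained in $\mathcal U$:

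- **(a)** the three pairs within $\{i-1,i,i+1\}$, by identifying $v_{i+2}$ with $v_{i+4}$;
- **(b)** the four pairs with one index in $\{i,i+1\}$ and the other in $\{i+3,i+4\}$, by adding both chords at $v_i$;
- **(c)** the five short classes, by adding a vertex adjacent to all of $C$.

Suppose $\mathcal U$ contains a short class. By (c), after rotating the indices, $12\in\mathcal U$ and $23\notin\mathcal U$. The neighbors of $12$ at $2$ are $23$ and $25$, so $25\in\mathcal U$. By (a), $15\notin\mathcal U$. The neighbors of $12$ at $1$ are $15$ and $13$, so $13\in\mathcal U$. The neighbors of $13$ at $3$ are $23$ and $35$, so $35\in\mathcal U$. Now $\{12,25,13,35\}\subseteq\mathcal U$ contradicts (b) with $i=2$.

Thus $\mathcal U$ contains only long classes. The neighbors of a long class at an index $j$ are a short class and the other long class containing $j$. It follows that $\mathcal U$ contains all five long classes, so $\Sigma$ contains only short ones. The set in (b) has exactly one short class, namely $\{i,i+4\}$. Hence $\Sigma$ contains every short class. ∎

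*Proof of Theorem 12 for $k=4$.* **Finding reducible sets.** We first show that $G$ has many reductions or has $\Omega(\nu)$ disjoint reducible sets $Z$ with $|N[Z]|=O(1)$. In the first outcome of Theorem 4, this follows from Lemma 17. In the second, Lemmas 14 and 15 let us assume that $\Omega(\nu)$ obstructing cycles have disjoint interiors of size $O(1)$.

In the closed disk of each, choose a cycle $C$ with a minimal disk subject to the following condition: either $|C|\le4$ and its interior is nonempty, or $|C|=5$ and its interior has at least two vertices. An inner chord would split $C$ into two cycles of length at most 4, one with nonempty interior. So there is no such chord, and Lemma 18 applies to the interior $Z$ of $C$.

If $Z$ is not reducible, then $|C|=5$, and we contract $Z$ to one vertex. This replaces $|Z|\ge2$ vertices and their $3|Z|+2$ incident edges by one vertex and five edges, so (R1)–(R3) hold. Any coloring of the result uses three colors on $C$, and hence extends to $Z$. This is a direct reduction. Each disk thus yields a reduction or a reducible set, which proves the claim.

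**Turning them into reductions.** Suppose there are $\alpha\nu$ such reducible sets, where $\alpha>0$ is a constant. Apply Lemma 16 with $J=G$ and $\gamma=\alpha/2$, taking $\Delta$ so large that all vertices of these sets are low. We may assume that $|W|<\alpha\nu/2$. Then at least half of the sets $Z$ contain a vertex $z\notin W$.

For such a set, let $X=Z\cup(N(z)\setminus H)$, which is an $O(1)$-patch. The Hamiltonian outerplanar graph $G[N(z)]$ has a vertex $w$ of degree two. Contracting $zw$ removes one vertex and exactly three edges, which gives (R3). Every new edge joins two neighbors of $z$. At most one of them is high, so the other lies in $X$. This gives (R1), and (R2) is clear. So $X$ has a Kempe reduction.

Each patch contains $O(1)$ of the disjoint sets $Z$, so we obtain $\Omega(\nu)$ distinct patches. ∎

## 7 Reductions in Triangle-Free Graphs

This section proves Theorem 12 for $k=3$. Here we use edges of the contact graph that are not edges of $G$.

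Contract a spanning tree of each part of the layout, keeping loops and parallel edges. This turns $T$ into a connected plane multigraph $\Gamma^*$ on $V(G)$ whose facial walks have length at most three. Its marked edges give a drawing of $G$, which we fix. A cycle is *separating* if it has a vertex on each side.

**Lemma 19.** *If a 4-cycle $abcd$ of $G$ is not separating, then $ac$ or $bd$ is an edge of $\Gamma$.*

*Proof.* Suppose not, and consider a side of the cycle that contains no vertex. Among the cycles of $\Gamma^*$ on $a,b,c,d$ in this closed side, take one that encloses a minimal region. The region contains no vertex, no diagonal, and no edge parallel to a boundary edge. So it contains only loops. All four boundary edges then lie on one face, contradicting the bound on facial walks. ∎

**Lemma 20.** *Let $I$ be the set of vertices on one side of a cycle $C$ of $G$ with $|C|\le5$. Deleting any component $X$ of $G[I]$ is a direct reduction.*

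*Proof.* The cycle $C$ has no chord, and $N(X)\subseteq V(C)$. A 3-coloring of $G[N(X)]$ extends greedily to $C$, and then to $I$ by Theorem 6. ∎

*Proof of Theorem 12 for $k=3$.* Let $\mathcal Q$ be a maximal family of edge-disjoint 4-cycles in $G$, and put $\beta=1/(16c_0)$.

**Few 4-cycles.** Suppose $|\mathcal Q|\le\beta\nu$. Removing the edges of $\mathcal Q$ leaves a graph of girth at least five. Of the sets given by Theorem 5, at least $\nu/(2c_0)-4|\mathcal Q|\ge\nu/(4c_0)$ contain no vertex of a cycle in $\mathcal Q$. These sets have the same incident edges in $G$, so deleting any of them is a direct reduction. From now on, assume $|\mathcal Q|>\beta\nu$.

**One edge for each cycle.** We choose an edge $e_Q$ for each $Q\in\mathcal Q$.

- If some edge of $Q$ lies on a separating 4-cycle of $G$, let $e_Q$ be this edge and let $C_Q$ be that cycle.
- Otherwise $Q$ is not separating. Having no chord, it bounds a face. Let $e_Q$ be a diagonal from Lemma 19, and draw it in this face.

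The edges $e_Q$ are distinct. Those of the first kind are distinct edges of $G$, and no diagonal is an edge of $G$. Suppose two cycles $Q=abcd$ and $Q'=ab'cd'$ received the same diagonal $ac$. They give four internally disjoint paths of length two between $a$ and $c$. The path $abc$ and the path opposite to it in the cyclic order form a separating 4-cycle. Then $Q$ would be of the first kind.

Hence $G$ together with the diagonals is a simple plane graph $J$. Apply Lemma 16 to $J$ with $\gamma=\beta/12$ and $\Delta\ge6/\gamma$. We may assume that $|W|<\gamma\nu$. Then $H\cup W$ spans at most $6\gamma\nu=\beta\nu/2$ edges of $J$. Keep only the $\Omega(\nu)$ cycles $Q$ for which $e_Q$ has an end $a\notin H\cup W$. This vertex $a$ is low and has at most one high neighbor in $J$.

**Safe diagonals.** Let $Q=abcd$ have the diagonal $e_Q=ac$. Call the diagonal *safe* if $G$ has no path of length three from $a$ to $c$. In this case, let
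$$X=(\{a,c\}\cup N_G(a))\setminus H .$$
One of $b,d$ is low, so $X$ is an $O(1)$-patch and $c\in N[X]$. Form $F'$ by merging $a$ into $c$.

Condition (R2) holds because $ac\in E(\Gamma)$. A triangle in $F'$ would come from a path of length three from $a$ to $c$, so (R3) holds. Every new edge joins $c$ to a neighbor of $a$. If $c$ is low, then $c\in X$. If $c$ is high, then it is the only high neighbor of $a$ in $J$, so $N_G(a)\subseteq X$. In both cases (R1) holds. The replacement is direct, since we can give $a$ the color of $c$.

Each patch arises from $O(1)$ diagonals. So we are done if at least half of the remaining cycles have a safe diagonal. Otherwise, discard the cycles that do.

**Unsafe diagonals.** If $ac$ is not safe, let $axyc$ be a path in $G$. As $G$ is triangle-free, $x,y\notin\{b,d\}$. Let $C_Q$ be the 4-cycle $axyc$ of $J$. The faces $abc$ and $acd$ of $J$ lie on opposite sides of $C_Q$, so it separates $b$ from $d$. The vertices on the side of $b$ are exactly the vertices on one side of the 5-cycle $axycd$ of $G$. The same holds with $b$ and $d$ exchanged.

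Thus every remaining $Q$, of either kind, has a separating 4-cycle $C_Q$ in $J$ that contains $e_Q$. Lemma 20 applies to the vertex set on each side of $C_Q$.

**A non-crossing subfamily.** The cycle $C_Q$ contains a vertex outside $H\cup W$. So it has at most two high vertices, and if it has two, they are consecutive. Its low vertices form a path, and its other vertices are adjacent to this path. Consequently, each low vertex lies on $O(1)$ such cycles. Also, a cycle equals $C_Q$ for at most four choices of $Q$.

We can therefore greedily choose $\Omega(\nu)$ of these cycles so that no two share a low vertex. Two chosen cycles intersect in nothing, one vertex, or one edge, so they are non-crossing. By Lemmas 14 and 15, we may assume that $\Omega(\nu)$ of them have disjoint interiors of size $O(1)$. These interiors are nonempty, and Lemma 20 gives a reduction in each. ∎

## 8 The Coloring Algorithm

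In this section, we turn Theorem 12 into an algorithm.

**Theorem 21.** *Given a layout of an admissible graph $G$, a $k$-coloring of $G$ can be computed in $O(\log^3 n)$ deterministic Minor-Aggregation rounds on $T$.*

We need three subroutines. The first is the method of conditional expectations with limited independence [19], as used in distributed algorithms in [7]. A *request* prescribes values for at most $s$ Boolean variables, which have $O(\log n)$-bit names.

**Lemma 22.** *Let $s$ be a constant, and suppose each vertex holds $O(1)$ requests. In $O(\log n)$ rounds, all vertices can learn an $O(\log n)$-bit description of an assignment that satisfies at least a $2^{-s}$ fraction of the requests.*

*Proof.* Regard names as elements of a field of order $2^\ell$, with $\ell=O(\log n)$. A polynomial $f$ of degree less than $s$ assigns to each variable $x$ the first bit of $f(x)$. For a random $f$, any $s$ variables are independent and uniform, so each request holds with probability at least $2^{-s}$.

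Fix the $s\ell$ coefficient bits one at a time, never decreasing the expected number of satisfied requests. A request is a system of at most $s$ linear equations in these bits. Its conditional probability is therefore a multiple of $2^{-s}$ that its holder can compute. Each bit is decided by two global sums. ∎

**Lemma 23.** *In $O(\log n)$ rounds, each vertex can learn all $\kappa$-patches that contain it, together with all their reductions.*

*Proof.* We first orient $G$ by peeling, as in [3]. In each step, every remaining vertex with at most six remaining neighbors records them and leaves. By planarity, at least a seventh of the remaining vertices leave. After $O(\log n)$ steps, each edge is recorded by one of its ends.

Every vertex of a $\kappa$-patch has degree less than $\kappa$. Each vertex of such small degree collects the IDs and records of its neighbors. These vertices then flood this information among themselves for $\kappa$ rounds. Each vertex now knows $G[N[X]]$ for every $\kappa$-patch $X$ that contains it, including the edges between high-degree vertices of $N(X)$.

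Next, each vertex $x$ of degree less than $\kappa$ announces the $O(1)$ IDs that it has learned. Every edge of $T$ from $P_x$ to an announced part reports the ID of that part. After another flooding, the vertices of $X$ know all edges of $\Gamma$ between $X$ and $N[X]$.

This is enough to check Definition 11, because each $B_y$ contains at most one vertex of $S$. All messages consist of $O(1)$ IDs. ∎

The last subroutine implements the simultaneous Kempe changes of [17].

**Lemma 24.** *Let $G$ be a triangulation with a layout. Suppose we are given non-touching $\kappa$-patches, a reducible set in each, and a 4-coloring of all vertices outside these reducible sets. Then a 4-coloring of $G$ can be found in $O(\log^2n)$ rounds.*

*Proof.* Let $t=O(1)$ be the largest rank in the table. A *phase* declares all uncolored sets *active*, and then repeats the following steps $t+1$ times.

1. Each active set $Z$ whose neighborhood has rank zero colors itself and becomes inactive.
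2. For each of the three pairings, contract the chains of the colored subgraph and name each chain by its smallest ID. Each active set $Z$ learns the colors and chain names on $N(Z)$.
3. Each active set finds a Kempe change that lowers its rank. It issues a request with two variables for the pairing, shared by all requests, and one variable for each chain that meets $N(Z)$.
4. Apply Lemma 22 with $s=\kappa+2$, and perform the Kempe change that the assignment describes. Sets whose requests fail become inactive.

Since the patches are non-touching, every $N(Z)$ is always colored, and the extensions in step 1 do not conflict. The change in step 3 exists by Definition 10. Its effect on $N(Z)$ depends only on the variables in the request.

After $j$ repetitions, every active set has rank at most $t-j$. Moreover, at least a $2^{-sj}$ fraction of the initially active sets are colored or still active. So no set is active at the end of the phase, and a constant fraction have been colored. Hence $O(\log n)$ phases suffice, and each takes $O(\log n)$ rounds. ∎

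*Proof of Theorem 21.* **Algorithm.** If $\nu\le\nu_0$, all nodes learn $G$ by a global aggregation and choose its lexicographically first $k$-coloring. Otherwise we proceed as follows.

1. **Select.** Run Lemma 23. For each $\kappa$-patch $X$ that has a reduction, its vertex of smallest ID issues a request. There is one variable per vertex of $G$, and the request asks for value 1 on $X$ and value 0 on $N(X)$. Apply Lemma 22, and select the patches whose requests hold. Each selected patch fixes one reduction.

2. **Replace.** Let $G'$ be the graph obtained by replacing $F$ with $F'$ at every selected patch. To update the layout, merge the parts within each set $B_y$. For each edge of $F'$ that is not inside $S$, keep one marked edge that witnesses (R2). Unmark all other edges of $G$ that meet $X$.

3. **Absorb.** Some nodes of $T$ may now belong to no part. Contract the components that they induce. Each component picks one outgoing edge of $T$ and joins the part at its other end. Such an edge exists unless $G'$ is empty, in which case we skip this step and the next.

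4. **Recurse.** Color $G'$.

5. **Restore.** Return to the stored layout of $G$. Vertices outside the selected patches keep their colors. A patch with a direct reduction extends the coloring of $S$ to $X$. In a patch with a Kempe reduction, the vertices of $X\setminus Z$ keep their colors from $F'$, and $Z$ stays uncolored. If any such sets remain, apply Lemma 24.

**Correctness analysis.** Each selected patch is a component of the subgraph induced by the vertices of value 1. So the selected patches are pairwise non-touching.

Sets $B_y$ from different patches can meet only in a common boundary vertex $s$, and then both belong to $s$. Hence the new parts are disjoint and connected. Every edge of $F'$ outside $F[S]$ has an end that is private to its patch. Therefore $G'$ is simple, and steps 2 and 3 produce a layout of it.

For $k=4$, condition (R3) preserves $|E|-3|V|$. For $k=3$, a triangle of $G'$ would lie in the unchanged part of $G$ or, by (R1), inside a single $F'$. Neither is possible. So $G'$ is admissible.

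In step 5, every edge that meets a patch lies in its graph $F$. Direct reductions give a proper coloring of $F$ by definition. For Kempe reductions, $F-Z$ is a subgraph of $F'$. The partial coloring is therefore proper, and Lemma 24 completes it.

**Runtime analysis.** By Theorem 12 and Lemma 22, at least $2^{-\kappa}\delta\nu$ patches are selected, and each removes a vertex. So there are $O(\log n)$ levels. Step 1 takes $O(\log n)$ rounds. Steps 2 and 3 take $O(1)$ rounds, because every edge affected by step 2 is incident with a part of a selected patch and can learn its instructions from that part. Step 5 takes $O(\log^2 n)$ rounds. Every level runs directly on $T$, so the costs of the levels add up. ∎

We conclude with the results stated in the introduction.

*Proof of Theorem 1.* The case $n\le2$ is trivial. Otherwise, construct $T$ by Lemma 8, and let each of its vertices be a part. For $k=4$, mark all edges of $T$. For $k=3$, mark only the edges of the network, so that the added vertices are isolated. In both cases we have an admissible graph that contains the network. Theorem 21 colors it, and Lemma 8 simulates each round in $\tilde O(D)$ CONGEST rounds. ∎

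*Proof of Corollary 2.* Treat the components separately. Embed each with the parallel algorithm of [21], and construct $T$. A Minor-Aggregation round reduces to connected components, sorting, and prefix computations, which take deterministic polylogarithmic time and near-linear work. The local computations are constant-size searches, field arithmetic, and linear algebra on $O(\log n)$ bits. The claim follows from Theorem 21. ∎
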